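# The vertex bound for Δ-modular polyhedra, without symmetrization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bludov, Gribanov, Klimenko, Kupavskii, Lángi, Voronov and Rogozin proved that a pointed polyhedron $\{x\in\mathbb R^n: Ax\le b\}$ has at most $n!\,\omega_n\Delta/\Delta_{\rm avg}$ vertices, where $\omega_n$ is the volume of the unit ball. The difficulty lies in a sharp inequality between volume and determinants, which they obtain from the convergence of iterated Steiner symmetrizations to a ball. We give a direct proof with the same constant. It uses only Fubini's theorem, one-variable calculus and the AM–GM inequality.

## 1. Introduction

Let $P=\{x\in\mathbb R^n:Ax\le b\}$ be a pointed $n$-dimensional polyhedron, where $A$ is a real matrix with rows $a_1,\dots,a_m$. For an $n$-element set $I$ of indices, let $A_I$ be the submatrix with rows $a_i$, $i\in I$. Put
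$$\Delta=\max_I|\det A_I|.$$

The *normal cone* at a vertex of $P$ is generated by the rows whose inequalities are tight there. A *triangulation* $\mathcal T$ of the normal fan subdivides each of these cones into $n$-dimensional simplicial cones $\operatorname{cone}(a_i:i\in I)$. We identify such a cone with its index set $I$, and put
$$\Delta_{\rm avg}=\max_{\mathcal T}\frac1{|\mathcal T|}\sum_{I\in\mathcal T}|\det A_I|.$$
Write $\omega_n$ for the volume of the Euclidean unit ball in $\mathbb R^n$. The main theorem of [2] is the following.

**Theorem 1.**
$$|\operatorname{vert}P|\le n!\,\omega_n\,\frac{\Delta}{\Delta_{\rm avg}}.$$

By Stirling's formula, $n!\,\omega_n\sim\sqrt2\,(2\pi n/e)^{n/2}=O(n)^{n/2}$. (The asymptotic expression printed in [2] omits the factor $\sqrt{2\pi n}$ coming from $n!$. This does not affect the inequality.)

Theorem 1 follows by a short packing argument from the next inequality. A *convex body* is a compact convex set with nonempty interior.

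**Theorem 2.** *Let $K\subset\mathbb R^n$ be a convex body with $|\det(x_1,\dots,x_n)|\le D$ for all $x_1,\dots,x_n\in K$. Then $\operatorname{vol}K\le\omega_nD$.*

### Previous proofs

In [2], Theorem 2 is deduced from a centrally symmetric version of Macbeath's theorem on inscribed polytopes [6], which is proved there by Steiner symmetrization.

The inequality is older than [2]. The origin-symmetric case goes back to McKinney [7], a paper I know only at second hand; see also [1, §3]. The simplest proof I know in all dimensions is Chen's [3, Theorem 2.3 and (2.15)]. It shows directly that Steiner symmetrization does not increase the largest determinant. In the plane, Sas [8] treated inscribed polygons by an averaging argument.

The proofs in [2] and [3] both need four ingredients:

1. the basic properties of the Steiner symmetral;
2. monotonicity of a functional under one symmetrization;
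3. continuity of that functional in the Hausdorff metric;
4. the theorem that suitably iterated Steiner symmetrals converge to a ball.

The ball, and with it the sharp constant, enters through the fourth ingredient, which both papers quote. Its usual proof is a separate extremal argument based on Blaschke's selection theorem [9].

### What is new

The contribution of this note is a proof of Theorem 2 that needs none of these ingredients and quotes no geometric inequality or convergence theorem in their place. The body is never modified. Instead we exhibit $n$ points of $K$ with a large determinant.

We map a ball into $K$ by a triangular map with constant Jacobian, and apply this map to the columns of an orthogonal matrix. The rows of that matrix are chosen one at a time, each maximizing a function on a sphere. The first-derivative test makes the determinant triangular, and the second-derivative test bounds its diagonal entries from below.

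The map is due to Knothe [5], and we include its short construction. Its combination with AM–GM is familiar from [5] and from Gromov's proof of the isoperimetric inequality [4]. Successive maximization imitates the variational proof of the spectral theorem. To my knowledge, the way the orthogonal matrix is chosen and used in Section 3 is new. The packing argument in Section 4 is that of [2].

## 2. The triangular map

**Lemma 3 (Knothe).** *Let $B,K\subset\mathbb R^n$ be nonempty bounded open convex sets. There is a map $T:B\to K$ of the form*
$$T(u)=\bigl(T_1(u_1),\,T_2(u_1,u_2),\,\dots,\,T_n(u_1,\dots,u_n)\bigr)$$
*with the following properties. As a function of its last variable, each $T_k$ is $C^1$ with derivative $T_k'>0$, and $T_n$ is affine. At every point of $B$,*
$$T_1'T_2'\cdots T_n'=\frac{\operatorname{vol}K}{\operatorname{vol}B}.$$

*Proof.* For $n=1$, take the increasing affine bijection between the two intervals.

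For $n>1$, let $f(s)$ and $g(t)$ be the $(n-1)$-dimensional volumes of the slices $B_s=\{z:(s,z)\in B\}$ and $K_t=\{z:(t,z)\in K\}$. Each function is positive and continuous on the open interval where its slices are nonempty. (For continuity: if $(t\pm\delta,z)\in K$ and $\varepsilon=|h|/\delta<1$, convexity gives $(1-\varepsilon)(K_t-z)\subseteq K_{t+h}-z\subseteq(1+\varepsilon)(K_t-z)$.)

Define $T_1$ by matching proportions of volume:
$$\frac1{\operatorname{vol}B}\int_{-\infty}^{s}f=\frac1{\operatorname{vol}K}\int_{-\infty}^{T_1(s)}g .$$
Then $T_1$ is $C^1$, and
$$T_1'(s)=\frac{\operatorname{vol}K}{\operatorname{vol}B}\cdot\frac{f(s)}{g(T_1(s))}>0 .$$
For each $s$, apply the induction hypothesis to $B_s$ and $K_{T_1(s)}$. It supplies $T_2(s,\cdot),\dots,T_n(s,\cdot)$ with $T_2'\cdots T_n'=g(T_1(s))/f(s)$. ∎

We will need no regularity of $T_k$ in its earlier variables.

## 3. Proof of Theorem 2

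Suppose that $\operatorname{vol}K>\omega_nD$. Choose an open ball $B$ centred at the origin, of radius slightly greater than $1$, such that
$$J:=\frac{\operatorname{vol}K}{\operatorname{vol}B}>D.$$
Let $T:B\to\operatorname{int}K$ be given by Lemma 3. We find $n$ points in its image whose determinant has absolute value at least $J$, which is a contradiction.

**Step 1: choose an orthogonal matrix.** We choose the rows $r_1,\dots,r_n$ of an orthogonal matrix $U=(r_{kj})$ in order. Given $r_1,\dots,r_{k-1}$, put
$$\tau_{kj}(t)=T_k(r_{1j},\dots,r_{k-1,j},t),\qquad F_k(v)=\sum_{j=1}^n\int_0^{v_j}\tau_{kj}(t)\,dt .$$
Let $r_k$ maximize $F_k$ over the unit vectors $v$ orthogonal to $r_1,\dots,r_{k-1}$.

For any such $v$, orthonormality gives $r_{1j}^2+\dots+r_{k-1,j}^2+v_j^2\le1$. Since $B$ has radius greater than $1$, the function $F_k$ is defined and $C^2$ near $v$. In particular, the maximum exists.

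Let $X$ be the matrix obtained by applying $T$ to each column of $U$. Its columns lie in $K$, and its $k$-th row is
$$y_k=\bigl(\tau_{k1}(r_{k1}),\dots,\tau_{kn}(r_{kn})\bigr)=\nabla F_k(r_k).$$
The Hessian of $F_k$ at $r_k$ is diagonal, with entries $d_{kj}=\tau_{kj}'(r_{kj})>0$. Lemma 3, at the $j$-th column of $U$, gives
$$d_{1j}d_{2j}\cdots d_{nj}=J\qquad\text{for every }j.\tag{1}$$

**Step 2: differentiate.** For $k<l$, the function $\theta\mapsto F_k(r_k\cos\theta+r_l\sin\theta)$ has a maximum at $\theta=0$. Its first derivative vanishes there, so
$$\langle y_k,r_l\rangle=0\qquad(k<l).\tag{2}$$
Its second derivative at $0$ is $\sum_jd_{kj}r_{lj}^2-\langle y_k,r_k\rangle$, and this is at most $0$. Taking $l=n$, we get for every $k<n$
$$\langle y_k,r_k\rangle\ge\sum_{j=1}^n r_{nj}^2\,d_{kj}.\tag{3}$$

Inequality (3) also holds for $k=n$. Indeed, $\tau_{nj}(t)=c_j+d_{nj}t$ is affine, so the left side minus the right side equals
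$$\sum_jc_jr_{nj}=\tfrac12\bigl(F_n(r_n)-F_n(-r_n)\bigr)\ge0.$$

**Step 3: multiply.** By (2), the matrix $XU^{\mathsf T}=(\langle y_k,r_l\rangle)_{k,l}$ is triangular. The weights $r_{nj}^2$ in (3) sum to $1$ and do not depend on $k$. Hence (3), the weighted AM–GM inequality and (1) give
$$|\det X|=\prod_{k=1}^n\langle y_k,r_k\rangle\;\ge\;\prod_{k=1}^n\prod_{j=1}^n d_{kj}^{\,r_{nj}^2}\;=\;\prod_{j=1}^nJ^{\,r_{nj}^2}\;=\;J>D .$$
This is the required contradiction. ∎

## 4. Proof of Theorem 1

Let $K=\operatorname{conv}(0,a_1,\dots,a_m)$. Since $P$ is pointed, $A$ has rank $n$, so $K$ is a convex body. By multilinearity, the determinant of any $n$ points of $K$ is a convex combination of determinants of $n$-tuples from $\{0,a_1,\dots,a_m\}$. Its absolute value is therefore at most $\Delta$, and Theorem 2 gives $\operatorname{vol}K\le\omega_n\Delta$.

Let $\mathcal T$ be a triangulation attaining $\Delta_{\rm avg}$. Normal cones at distinct vertices have disjoint interiors, and each contains at least one cone of $\mathcal T$. So $|\operatorname{vert}P|\le|\mathcal T|$.

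For $I\in\mathcal T$, the simplex $\operatorname{conv}(0,a_i:i\in I)$ lies in $K$ and has volume $|\det A_I|/n!$. These simplices have disjoint interiors, because the cones containing them do. Therefore
$$|\operatorname{vert}P|\cdot\Delta_{\rm avg}\le\sum_{I\in\mathcal T}|\det A_I|\le n!\operatorname{vol}K\le n!\,\omega_n\Delta .\qquad ∎$$

## 5. Remarks

These remarks are not needed for the proof.

**Packings of cones.** The last two inequalities of Section 4 use only that the cones have disjoint interiors. They therefore also give the bound in [2] for arbitrary packings of simplicial cones generated by rows of $A$.

**Sharpness.** The constant $n!\,\omega_n$ is best possible, as shown in [2]. Here is a short verification for $n\ge2$.

Given $0<\varepsilon<1$, choose unit vectors $a_1,\dots,a_m$ that are $\varepsilon$-dense in the sphere, with no $n+1$ of them on an affine hyperplane. Their convex hull $Q$ is simplicial. It contains the ball of radius $1-\varepsilon$ about the origin, since every unit vector $u$ satisfies $\langle a_i,u\rangle\ge1-\varepsilon$ for some $i$.

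The vertex normal cones of the polar polytope $P=\{x:\langle a_i,x\rangle\le1\text{ for all }i\}$ are the cones over the facets of $Q$. Hadamard's inequality gives $\Delta\le1$. Thus
$$|\operatorname{vert}P|\cdot\Delta_{\rm avg}=n!\operatorname{vol}Q\ge(1-\varepsilon)^n\,n!\,\omega_n\Delta .$$

## References

[1] J. C. Álvarez Paiva and A. C. Thompson, *Volumes on normed and Finsler spaces*, in: A Sampler of Riemann–Finsler Geometry, MSRI Publications 50, 2004, 1–48.

[2] M. Bludov, D. Gribanov, M. Klimenko, A. Kupavskii, Z. Lángi, V. Voronov and A. Rogozin, *On the vertices of Delta-modular polyhedra*, arXiv:2506.12774.

[3] T. Chen, *On some determinant and matrix inequalities with a geometrical flavour*, arXiv:1606.05208.

[4] M. Gromov, *Isoperimetric inequalities in Riemannian manifolds*, Appendix I in: V. D. Milman and G. Schechtman, Asymptotic Theory of Finite Dimensional Normed Spaces, Lecture Notes in Mathematics 1200, Springer, 1986.

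[5] H. Knothe, *Contributions to the theory of convex bodies*, Michigan Math. J. 4 (1957), 39–52.

[6] A. M. Macbeath, *An extremal property of the hypersphere*, Proc. Cambridge Philos. Soc. 47 (1951), 245–247.

[7] J. R. McKinney, *On maximal simplices inscribed in a central convex set*, Mathematika 21 (1974), 38–44.

[8] E. Sas, *Über eine Extremumeigenschaft der Ellipsen*, Compositio Math. 6 (1939), 468–470.

[9] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014, Chapter 10.
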